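\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}

\title{The satisfiability threshold of growth models\\ for series-parallel networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We label the edges of a randomly grown series-parallel network by random literals in $k$ Boolean variables and ask whether some source-to-sink path is free of contradictions. When serial and parallel doublings are equally likely we prove, for Mahmoud's Bernoulli model and for the balanced model, that there is a sharp threshold at $k\sim\log_2(1/R)$, where $R$ is the reliability of the network, and we obtain a limiting distribution for this threshold. This answers a question of Lindenstrauss and Talagrand: a random balanced Boolean expression of depth $N$ in $e^{a\sqrt N}$ variables is satisfiable with probability tending to $\min\{1,\frac12+\frac{3a^2}{\pi^2}\}$. For the Bernoulli model with unequal probabilities we express the exponent of the threshold in terms of the exponent of the shortest path.
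\end{abstract}

\section{Introduction}

A series-parallel network is a graph with two poles, a source and a sink, that is built from single edges by repeated series and parallel composition. Since the work of Shannon~\cite{Sh} such networks have served as a model for switching circuits. Every edge is a contact governed by a literal, i.e., by a Boolean variable or its negation. Series composition acts as conjunction and parallel composition as disjunction. A Boolean expression is thus a series-parallel network labelled by literals, and it is satisfiable if and only if some source-to-sink path contains no variable together with its negation.

Two growth models for these networks have received particular attention. In the Bernoulli model of Mahmoud~\cite{Ma} a random edge is doubled at each step, in parallel with probability $p$ and in series otherwise. Kuba and Panholzer~\cite{KP} analysed it by means of recursive trees and obtained limit laws for the degree of the poles and the length of a random path, as well as the asymptotics of the expected number of paths. In the model of Hambly and Jordan~\cite{HJ}, which we call the balanced model, all edges are doubled simultaneously in each of $N$ rounds; for recent work on its distance and resistance see \cite{AC,CDDS,CDS,DHLZ,Mo}. Both models also occur in the study of random Boolean expressions \cite{FGG,CGM,BM}, where each edge receives a uniform literal in $k$ variables. For $p=\frac12$ and fixed $k$ the expression is then asymptotically constant, true or false with equal probability. Lindenstrauss and Talagrand~\cite{LT} proved that in the balanced model this persists whenever $\log k=o(\sqrt N)$, and asked for the satisfiability threshold. In the other direction, a path with $o(\sqrt k)$ edges is unlikely to contain a contradiction, so the limit law of Auffinger and Cable~\cite{AC} for the shortest path gives satisfiability for $\log k>(2+\eps)\pi\sqrt{N/3}$. To our knowledge nothing beyond this order of magnitude of $\log k$ was known.

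The aim of this work is to determine the threshold. Let $R$ be the reliability of the network, i.e., the probability that the poles stay connected when each edge is kept with probability $\frac12$. Given the network, the expected number of satisfying assignments is $2^kR$, so $k$ has to be at least about $\log_2(1/R)$. Our main result, Theorem~\ref{thm:main}, states that for $p=\frac12$ this bound is asymptotically exact in both models. For almost every network, satisfiability sets in at
\[
 k=(1+o(1))\log_2(1/R).
\]
We also obtain the limiting distribution of $R$, and thereby the answer to the question in \cite{LT}:
\[
 \PP\{\text{the expression is satisfiable}\}\to\min\Big\{1,\ \frac12+\frac{3a^2}{\pi^2}\Big\},\qquad\text{if }\frac{\log k}{\sqrt N}\to a .
\]
The same holds for the Bernoulli model of size $n$, with $\log n$ in place of $N$. For the Bernoulli model with $p<\frac12$ we show in Theorem~\ref{thm:asym} that the threshold is $n^{\max\{\alpha(p),\,2-4p\}+o(1)}$, where $n^{\alpha(p)+o(1)}$ is the length of a shortest path, and that each of the two terms dominates in a range of $p$. We do not determine $\alpha(p)$, nor do we prove that the threshold is sharp for $p<\frac12$.

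Mathematically, the main result rests on a weighted second moment method. Cancelling the linear part of the weight is an idea of Achlioptas and Peres~\cite{AP} for random CNF formul{\ae}, where the first moment bound is known to become exact as the clauses grow long \cite{FW}. Our expressions have no clause structure and contain many small subexpressions, for which no such cancellation is possible. We therefore introduce a class of signed weights that is closed under both compositions. It remains to show that the loss incurred by these weights at the bottom of the network is forgotten at the top, although $\log(1/R)$ fluctuates over $\sqrt N$ orders of magnitude. We do this by a maximum principle for the evolution of the law of $R$. We mention that the comparison with explicit profiles in Section~\ref{ssec:limit} follows the method of \cite{AC,CDS,Mo}, and that inequality \eqref{eq:BC} is an analogue of the estimate of B\'enilan and Crandall~\cite{BC} for homogeneous evolution equations.

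\section{Series-parallel networks and description via Boolean expressions}

\subsection{Contact networks}

Let $G$ be a series-parallel network with edge set $E$ and size $|G|=|E|$. For $\omega\in\{\pm1\}^E$ we call an edge $e$ open if $\omega_e=1$, and we write $f_G(\omega)$ for the indicator that some source-to-sink path is open. With $\omega$ uniformly distributed we set
\[
 R(G):=\E f_G(\omega),\qquad X(G):=-\log R(G).
\]
If two networks have reliabilities $h$ and $h'$, their series composition has reliability $hh'$ and their parallel composition has reliability $h\sqcup h':=h+h'-hh'$.

Each edge now receives, independently, one of the $2k$ literals in $k\ge1$ variables, chosen uniformly. An assignment $z\in\{\pm1\}^k$ determines a configuration $\omega(z)$, in which the open edges are those with a true literal. Let $S_k(G)$ be the probability that $f_G(\omega(z))=1$ for some $z$. Since each $\omega(z)$ is uniform,
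\begin{equation}\label{eq:first}
 R(G)\le S_k(G)\le 2^kR(G).
\end{equation}

Uniform configurations $\omega,\omega'$ are called $\rho$-correlated if the pairs $(\omega_e,\omega'_e)$ are independent and $\E\,\omega_e\omega'_e=\rho$. This is the case for $\omega(z),\omega(z')$ with $\rho=\langle z,z'\rangle/k$. A real function $g$ with Fourier coefficients $\hat g(S)$, $S\subseteq E$, has noise stability
\[
 \St_\rho(g):=\E\,g(\omega)g(\omega')=\sum_{S}\rho^{|S|}\hat g(S)^2 .
\]
We will use the following form of hypercontractivity \cite[Chapter~9]{OD}: if $g$ is an indicator function with mean $a$, then $\St_\rho(g)\le a^{2/(1+\rho)}$ for $0\le\rho\le1$.

\subsection{Bernoulli model and balanced model}

Both models start from a single edge. An edge is doubled by replacing it with two parallel edges (with probability $p$) or with two edges in series (with probability $q=1-p$), independently of everything else. In the Bernoulli model a uniformly chosen edge is doubled in each step, and $G_n$ denotes the network of size $n$.

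To treat the two models together we introduce a parameter $\theta\in(0,1]$. At each time in $\{\theta,2\theta,\dots\}$ every edge is doubled with probability $\theta$, and $H_t=H_t^\theta$ denotes the network at time $t$. The balanced model is $H_N^1$. We have $\E|H_t|\le e^t$, and $H_{t+s}$ arises from $H_t$ by substituting independent copies of $H_s$ for the edges. In particular, $H_{t+\theta}$ is a copy of $H_t$ with probability $1-\theta$, and otherwise it is a composition of two independent copies.

As $\theta\to0$ the law of $H_t^\theta$ converges in total variation to that of the network $H_t^0$, in which every edge is doubled at rate $1$. This process runs through the sequence $(G_n)$. Its size is independent of that sequence and geometrically distributed with mean $e^t$, so that
\begin{equation}\label{eq:size}
 \PP\{|H_t^0|>n\}\le e^t/n,\qquad \PP\{|H_t^0|<n\}\le ne^{-t}.
\end{equation}

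\section{Second moment bounds for series-parallel networks}

Throughout this section and the next we fix $\eps\in(0,\frac14)$, and $\rho_0\in(0,1)$ so close to $1$ that the binary entropy of $(1-\rho_0)/2$ is at most $\eps$. The letter $C$ denotes constants, which may depend on such fixed parameters and may change from line to line.

\subsection{Admissible weights}

A \emph{weight} for $G$ is a real function $g$ on $\{\pm1\}^E$, possibly taking negative values, that vanishes wherever $f_G$ does and whose mean $a=\E g$ satisfies $\E g^2\le a$. The Cauchy--Schwarz inequality gives $0\le a\le R(G)$. We call the weight \emph{admissible} if
\begin{equation}\label{eq:adm}
 \St_\rho(g)\le a^{2-\eps\rho^2},\qquad\text{for }0\le\rho\le\rho_0 .
\end{equation}
Let $R^*(G)$ be the largest mean of an admissible weight, and $X^*(G):=-\log R^*(G)$. The zero function is admissible, and the maximum is attained by compactness.

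Both conditions on $g$ have the form $\St_\rho(g)\le a^\gamma$, with $0\le\rho\le1$ and $1\le\gamma\le2$. Let $g_1,g_2$ satisfy such a condition on disjoint sets of edges. Then so does $g_1g_2$, since means and stabilities multiply. For $g_1\sqcup g_2=1-(1-g_1)(1-g_2)$ we rewrite the condition as $\St_\rho(1-g)\le\varphi(1-a)$, where
\[
 \varphi(u):=2u-1+(1-u)^\gamma=(2-\gamma)u+\sum_{j\ge2}(-1)^j\binom{\gamma}{j}u^j .
\]
The coefficients are non-negative and $\varphi(1)=1$, so $\varphi(u)=\E u^J$ for some r.v.\ $J$. For $u_1,u_2\in[0,1]$ both $u_1^J$ and $u_2^J$ decrease in $J$, hence they are positively correlated and $\varphi(u_1)\varphi(u_2)\le\varphi(u_1u_2)$. Thus $g_1\sqcup g_2$ satisfies the condition too.

Now let $g$ be admissible for $G$ with mean $a\ge2^{-(1-2\eps)k}$, and put $Z:=\sum_zg(\omega(z))$. The labelled network is satisfiable if $Z\ne0$, and $\PP\{Z\neq0\}\ge(\E Z)^2/\E Z^2$ for any real r.v.\ $Z$. Let $\rho$ be the average of $k$ independent uniform signs. Since $\St_\rho(g)\le\St_{|\rho|}(g)\le a$, we get
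\[
 \frac{\E Z^2}{(\E Z)^2}=\frac{\E\,\St_\rho(g)}{a^2}\le\E e^{\eps k\rho^2}+\frac{\PP\{|\rho|>\rho_0\}}{a}\le\frac1{\sqrt{1-2\eps}}+2^{1-\eps k}.
\]
In the last step we used that $\sqrt k\rho$ is subgaussian and that $\PP\{|\rho|>\rho_0\}\le2\cdot2^{-(1-\eps)k}$. We have shown the following.

\begin{lemma}\label{lem:second}
It holds that $R^*(G)\le R(G)$. If $G$ is the series or parallel composition of $G'$ and $G''$, then $R^*(G)$ is at least $R^*(G')R^*(G'')$ or $R^*(G')\sqcup R^*(G'')$, respectively. If $X^*(G)\le(1-2\eps)k\log2$, then
\[
 S_k(G)\ge\big((1-2\eps)^{-1/2}+2^{1-\eps k}\big)^{-1}.
\]
\end{lemma}

\subsection{Construction of weights}

Suppose that a weight $g$ with mean $a$ satisfies $\St_\rho(g)\le a^2e^{\lambda\rho^2}$ for $0\le\rho\le\rho_0$, where $\lambda\ge0$. Then $e^{-\lambda/\eps}g$ is admissible, and so
\begin{equation}\label{eq:scale}
 R^*(G)\ge ae^{-\lambda/\eps}.
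\end{equation}
We give two constructions of such weights. Write $f=f_G$ and $R=R(G)$.

The first is efficient when $\sigma(G):=\St_{\rho_0}(f)-R^2$ is small. Suppose that $\sigma\le cR^3$, for a small constant $c>0$. The matrix $M:=(\E f\omega_e\omega_{e'})_{e,e'}$ has diagonal entries $R$, and its off-diagonal part has Hilbert--Schmidt norm at most $\sqrt{2\sigma}/\rho_0\le R/2$. Hence all its eigenvalues are at least $R/2$. The vector $b:=(\E f\omega_e)_e$ satisfies $|b|^2\le\sigma/\rho_0$. We put
\[
 L:=\langle M^{-1}b,\omega\rangle,\qquad g:=f\cdot(1-L),\qquad r:=\langle b,M^{-1}b\rangle\le\frac{2\sigma}{\rho_0R}\le\frac R2 .
\]
Then $\E fL=\E fL^2=r$, so $g$ is a weight with $\E g^2=\E g=a:=R-r$. Moreover, $\E g\omega_e=0$ for all $e$. The Fourier expansion now gives, for $0\le\rho\le\rho_0$,
\[
 \St_\rho(g)-a^2\le(\rho/\rho_0)^2\big(\St_{\rho_0}(g)-a^2\big)\le(\rho/\rho_0)^2(2\sigma+2r).
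\]
So \eqref{eq:scale} applies with $\lambda=C\sigma/R^3$ and yields $R-R^*\le C\sigma/R^2$. For $\sigma>cR^3$ this bound is trivial.

The second construction is wasteful, but does not need $\sigma$ to be small. Let $g(\omega):=f(\omega)f(-\omega)$, and denote its mean by $a=e^{-A(G)}$. Note that $A(G)\ge X(G)$, and assume that $A=A(G)$ is finite. By hypercontractivity $\St_\rho(g)\le a^2e^{2\rho A}$. For $\rho\ge\rho_1:=1/(1+A)$ this is at most $a^2e^{2\rho^2(1+A)^2}$. Since $g$ is even, it has no linear part, and for $\rho\le\rho_1$ we get
\[
 \St_\rho(g)-a^2\le(\rho/\rho_1)^2\big(\St_{\rho_1}(g)-a^2\big)\le(\rho/\rho_1)^2(e^2-1)a^2 .
\]
So \eqref{eq:scale} applies with $\lambda=7(1+A)^2$. We summarize the two bounds.

\begin{lemma}\label{lem:weights}
Every series-parallel network satisfies
\[
 R-R^*\le C\sigma/R^2\qquad\text{and}\qquad X^*\le C(1+A)^2 .
\]
\end{lemma}

\section{Symmetric edge-duplication growth models}

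In this section $p=\frac12$. We work with $\theta\in(0,1]$ and tacitly round all times to multiples of $\theta$. All estimates are uniform in $\theta$, so they carry over to $\theta=0$. We write $R_t,X_t,A_t,\sigma_t$ for the quantities belonging to $H_t$, $\mu_t$ for the law of $R_t$, and $F_t$ for the distribution function of $X_t$.

\subsection{Evolution of the reliability}

It holds that $\E R_t=\frac12$. Let $v_t(\rho)$ be the probability that $f_{H_t}(\omega)=1$ and $f_{H_t}(\omega')=0$ for $\rho$-correlated $\omega,\omega'$, averaged also over $H_t$. For either composition of two copies of $H_t$ this probability becomes $\frac14-(\frac12-v_t)^2$. This gives a recurrence that is familiar from the study of random expressions (cf.\ \cite{CGM,BM}):
\[
 v_{t+\theta}=v_t-\theta v_t^2,\qquad v_0=(1-\rho)/4 .
\]
In each step $1/v_t$ increases by $\theta/(1-\theta v_t)\in[\theta,2\theta]$. In particular, the non-negative difference $1/v_t(\rho_0)-1/v_t(0)$ is non-increasing. Since $\E\sigma_t=v_t(0)-v_t(\rho_0)$, we obtain
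\begin{equation}\label{eq:v}
 \frac1{2t+4}\le\E R_t(1-R_t)=v_t(0)\le\frac1t,\qquad v_t(-1)\le\frac1t,\qquad \E\sigma_t\le\frac{C}{t^2}.
\end{equation}

For a law $\mu$ on $[0,1]$, let $T_r\mu$ be the law of the reliability of $H_r$ when its edges are open with probabilities drawn independently from $\mu$. We write $T:=T_\theta$, so that $\mu_{t+\theta}=T\mu_t$. Laws will be described by the transform
\[
 \Gamma_\mu(x):=\int\psi_x\,d\mu,\qquad \psi_x(h):=\min\{he^x,1\},\qquad x\ge0,
\]
and we abbreviate $\Gamma_t:=\Gamma_{\mu_t}$. Throughout, $\xi$ denotes a standard exponential r.v. If $F$ is the distribution function of $-\log h$ under $\mu$, then
\begin{equation}\label{eq:GF}
 \Gamma_\mu(x)=\E F(x+\xi),\qquad\text{and thus}\qquad F(x)\le\Gamma_\mu(x)\le F(2x)+e^{-x}.
\end{equation}
The pair $(hh',h\sqcup h')$ has the same sum as $(h,h')$ and is more spread out. By concavity,
\[
 \Delta_x(h,h'):=\psi_x(h)+\psi_x(h')-\psi_x(hh')-\psi_x(h\sqcup h')\ge0 .
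\]
With $Q(\mu,\nu)(x):=\frac12\iint\Delta_x\,d\mu\,d\nu$ we have $\Gamma_{T\mu}=\Gamma_\mu-\theta Q(\mu,\mu)$. In particular, $\Gamma_{T_r\mu}$ is non-increasing in $r$.

For fixed $h'$ the function $h\mapsto\psi_x(hh')+\psi_x(h\sqcup h')-\psi_x(h')$ is continuous, concave and non-decreasing, with values $0$ and $1$ at the endpoints. It is therefore a probability mixture of the functions $\psi_y$, $y\ge0$. Averaging over $h'$ with law $\nu$ defines a Markov operator $\cP_\nu$ on bounded functions on $[0,\infty)$, for which $\cP_\nu\Gamma_\mu=\Gamma_\mu-2Q(\mu,\nu)$. As $Q$ is symmetric and bilinear,
\begin{equation}\label{eq:lin}
 \Gamma_{T\mu}-\Gamma_{T\nu}=\Big(1-\theta+\frac\theta2(\cP_\mu+\cP_\nu)\Big)(\Gamma_\mu-\Gamma_\nu).
\end{equation}
This gives the maximum principle: for any constant $\delta$,
\begin{equation}\label{eq:max}
 \Gamma_\mu\ge\Gamma_\nu-\delta\quad\Longrightarrow\quad\Gamma_{T_r\mu}\ge\Gamma_{T_r\nu}-\delta .
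\end{equation}

Next we bound the speed of the evolution. Put $w_t:=\Gamma_t-\frac12\in[0,\frac12]$ and $Q_t:=Q(\mu_t,\mu_t)$. We claim that
\begin{equation}\label{eq:BC}
 Q_t\le\frac{2w_t}{t+4}\le\frac1t .
\end{equation}
Drop the index $t$, and mark quantities at time $t+\theta$ by a prime; thus $\cP=\cP_{\mu_t}$ and $w'=w-\theta Q$. We have $\cP w=w-2Q\ge0$, which proves the claim for $t=0$. Suppose that $cQ\le w$ for some $c\ge2$, and put $\lambda:=\theta/c$. The symmetry of $Q(\cdot,\cdot)$ gives
\[
 \cP'w=w-w'+\cP w'=w-(2-\theta)Q-\theta\cP Q .
\]
By \eqref{eq:lin}, $Q'=(1-\theta)Q+\frac\theta2(\cP Q+\cP'Q)$. Using first $c\cP'Q\le\cP'w$ and then $c\cP Q\le w-2Q$, we find
\[
 cQ'\le(1-\theta)cQ+\frac\theta2\big((2-\lambda)w-(4-\theta-2\lambda)Q\big).
\]
At a fixed point $x$, both the right-hand side and $w'$ are affine functions of $Q\in[0,w/c]$. For $Q=0$ the right-hand side equals $\theta(1-\lambda/2)w'$, and for $Q=w/c$ it equals $(1-\lambda)^2w=(1-\lambda)w'$. Hence $cQ'\le(1-\lambda/2)w'$, so $(c+\theta/2)Q'\le w'$, and \eqref{eq:BC} follows by induction.

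This in turn controls the local behaviour of $X_t$. If $y\ge1$ and both $-\log h$ and $-\log h'$ lie in $[y,3y/2]$, then $\Delta_{7y/4}(h,h')\ge1-e^{-1/4}$. Covering $[y,2y]$ by two such intervals, we get from \eqref{eq:BC} that
\begin{equation}\label{eq:local}
 \PP\{y\le X_t\le2y\}\le C\sqrt{w_t(3y)/t}\le Ct^{-1/2},\qquad y\ge1 .
\end{equation}
Let $K:=\sup_xtw_t(x)/\log^2(2+x)$, which is finite. Summing \eqref{eq:local} over dyadic intervals gives $\PP\{1\le X_t\le x\}\le C\sqrt K\log^2(2+x)/t$. By \eqref{eq:GF} the same bound holds for $w_t(x)-w_t(1)$. Furthermore,
\begin{equation}\label{eq:psi1}
 h(1-h)\le\psi_1(h)-h\le eh(1-h),
\end{equation}
so $w_t(1)\le e/t$ by \eqref{eq:v}. Therefore $K\le C+C\sqrt K$, which means that
\begin{equation}\label{eq:up}
 w_t(x)\le\frac{C\log^2(2+x)}{t},\qquad \PP\{1\le X_t\le x\}\le\frac{C\log^2(2+x)}{t}.
\end{equation}

Finally we pass to networks of fixed size. Let $G_n[\mu]$ be defined like $T_r\mu$, with $G_n$ in place of $H_r$. The reliability is an affine function of the probability attached to any one edge. The concavity argument for $\Delta_x\ge0$ thus shows that $\Gamma_{G_n[\mu]}$ is non-increasing in $n$. Together with \eqref{eq:size} this yields the following comparison.

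\begin{lemma}\label{lem:size}
For $\theta=0$, every law $\mu$ and $0\le d\le\log n$,
\[
 \Gamma_{T_{\log n+d}\,\mu}-e^{-d}\le\Gamma_{G_n[\mu]}\le\Gamma_{T_{\log n-d}\,\mu}+e^{-d}.
\]
\end{lemma}

\subsection{Limiting distribution of the reliability}\label{ssec:limit}

We compare $X_t$ with lengths of shortest paths. Let $Y,Y'$ be independent r.v.\ on $[0,\infty]$ with distribution function $F$. One step of the recurrence that takes sums in series and minima in parallel transforms $F$ into
\[
 \mathcal MF(x)=F(x)-\frac\theta2\,\PP\{Y\le x,\ Y'\le x,\ Y+Y'>x\}.
\]
The map $\mathcal M$ is order preserving. In logarithmic coordinates the event on the right has area
\begin{equation}\label{eq:area}
 \big|\{(a,b)\in[0,\infty)^2:e^{-a}+e^{-b}>1\}\big|=\int_0^\infty-\log(1-e^{-a})\,da=\frac{\pi^2}6 .
\end{equation}

We first bound $A_t$, and thus $X_t$, from above. Let $W_t$ be the Hamming distance from a uniform configuration to the set of all $\omega$ with $f_{H_t}(\omega)=f_{H_t}(-\omega)=1$. This distance adds under series composition and is at most the minimum under parallel composition. By \eqref{eq:v}, $\PP\{W_t=0\}=\frac12-v_t(-1)\ge\frac12-\frac1t$. The distance is finite for every parallel composition, so $b_t:=\PP\{W_t=\infty\}$ satisfies $b_{t+\theta}=b_t-\theta b_t^2/2$, and $b_t\le2/t$.

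Fix $c>\pi^2/3$ and $u\in(\frac34,1)$, and put $\eta:=(1-u)/2$. We define
\[
 \Phi(v):=\begin{cases}v,&v\le u,\\[1mm] u+\dfrac{\eta(v-u)}{\eta+v-u},&v>u,\end{cases}
 \qquad B_t(x):=\frac12+\frac{y_t^2}{ct}-\frac2t,\qquad y_t:=(\log x-\zeta-\sqrt c\log t)_+ .
\]
The function $\Phi$ is increasing and concave, with $\min\{v,u\}\le\Phi(v)<1-\eta$ and $|v\Phi''(v)|\le2\Phi'(v)/\eta$. We claim that, for suitable constants $t_0$ and $\zeta$,
\begin{equation}\label{eq:sub}
 \PP\{W_t\le x\}\ge\Phi(B_t(x)),\qquad t\ge t_0,\ x\ge0 .
\end{equation}
We take $t_0$ large, in particular with $b_{t_0}\le\eta/2$. A finite $W_t$ is at most $|H_t|$, so we can then choose $\zeta$ with $\PP\{W_{t_0}\le e^\zeta\}\ge1-\eta$. This gives \eqref{eq:sub} for $t=t_0$.

For the induction step, note that if $y_{t+\theta}\le\sqrt c$, then $B_{t+\theta}(x)\le\PP\{W_{t+\theta}=0\}$ and there is nothing to prove. Otherwise, for $t\le s\le t+\theta$,
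\[
 -\partial_sB_s(x)=\frac{y_s^2/c-2+2y_s/\sqrt c}{s^2}\ge\frac{y_s^2}{cs^2}\ge\Big(1-\frac Ct\Big)\frac{y_t^2}{ct^2}.
\]
By concavity, $\Phi(B_t(x))-\Phi(B_{t+\theta}(x))$ is at least $\theta\Phi'(B_t(x))(1-C/t)\,y_t^2/(ct^2)$. On the other hand, let $Y$ have distribution function $\Phi(B_t)$. The density of $\log Y$ is at most $2y_t/(ct)$ on $\{0<Y\le x\}$, and it is at most $\Phi'(B_t(x/2))$ times this value on $\{x/2<Y\le x\}$. If $Y+Y'>x$, then one of the summands exceeds $x/2$. So \eqref{eq:area} shows that applying $\mathcal M$ lowers $\Phi(B_t(x))$ by at most
\[
 \theta\,\Phi'(B_t(x/2))\cdot\frac{\pi^2}{3c}\cdot\frac{y_t^2}{ct^2}.
\]
It remains to check that $\Phi'(B_t(x/2))/\Phi'(B_t(x))\to1$ as $t\to\infty$, uniformly in $x$. The ratio equals $1$ unless $B_t(x)>u$. In that case $y_t\ge\sqrt t/2$, hence $B_t(x/2)\ge(1-Ct^{-1/2})B_t(x)$, and the bound on $\Phi''$ applies. As $\pi^2/(3c)<1$, this proves \eqref{eq:sub}.

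Counting the points of a Hamming ball gives $\PP\{W_t\le x\mid H_t\}\le e^{-A_t}(1+|H_t|)^x$. The left-hand side is at least $t^{-2}$ with probability at least $\PP\{W_t\le x\}-t^{-2}$, and $\PP\{|H_t|>e^{2t}\}\le e^{-t}$. Thus $\PP\{A_t\le5tx\}\ge\PP\{W_t\le x\}-2/t$ for $x\ge1$. We conclude that
\begin{equation}\label{eq:A}
 \PP\{A_t\le x\}\ge\min\Big\{u,\ \frac12+\frac{(\log x-C\log t)^2}{ct}\Big\}-\frac4t,\qquad t\ge t_0,\ x\ge t^C .
\end{equation}

To bound $X_t$ from below, we view $H_t$ as $H_r$ with copies of $H_{\sqrt t}$ on its edges, where $r=t-\sqrt t$. Call an edge heavy if its copy has $X>t^2$. By \eqref{eq:up}, an edge fails to be heavy with probability at most $\frac12+\delta$, where $\delta=o(1)$. Declaring some heavy edges light, we may assume equality. Let $Y_r$ be the least number of heavy edges on a source-to-sink path of $H_r$.

The quantity $X$ adds in series, and in parallel it is at least the minimum minus $\log2$. Induction along the composition tree gives $X_t\ge(t^2-d\log2)Y_r$, where $d$ is the height of the composition tree of $H_r$. The sum of $\exp(\text{depth})$ over the edges has mean at most $e^{(2e-1)t}$, so $\PP\{d>6t\}\le e^{-t}$. Hence $X_t\ge Y_r$ with probability tending to $1$.

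Now fix $0<c<\pi^2/3$ and a large constant $r_0$. We claim that for all $r\ge0$,
\begin{equation}\label{eq:super}
 \PP\{Y_r\le x\}\le\tilde B_r(x):=\frac12+\delta+\frac{y^2}{c\tau},\qquad y:=(\log x+\sqrt{cr_0})_+,\quad\tau:=r+r_0 .
\end{equation}
This is clear for $x<1$, where the left-hand side equals $\frac12+\delta$, and for $r=0$. Let $x\ge1$ with $\tilde B_{r+\theta}(x)<1$. Then $y\ge\sqrt{cr_0}$, and $\log x$ exceeds the logarithm of the point where $\tilde B_r$ reaches $1$ by at most $C\tau^{-1/2}$. Fix a small $\eta>0$. If $r_0$ is large and $Y$ has distribution function $\min\{\tilde B_r,1\}$, then $\log Y$ has density at least $2(y-1/\eta)/(c\tau)$ on $[\log x-1/\eta,\log x-\eta]$. By \eqref{eq:area}, applying $\mathcal M$ lowers this distribution function at $x$ by at least $\theta y^2/(c\tau^2)$, provided that $\eta$ is small and $r_0$ is large. This is at least $\tilde B_r(x)-\tilde B_{r+\theta}(x)$, and \eqref{eq:super} follows by induction.

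We let $c\to\pi^2/3$ in \eqref{eq:A} and \eqref{eq:super}, and $u\to1$. For the Bernoulli model we then apply Lemma~\ref{lem:size} with $d=\log\log n$, together with \eqref{eq:GF} and \eqref{eq:psi1}. This gives the following theorem.

\begin{theorem}\label{thm:limit}
Let $p=\frac12$. Let $G=H_t^\theta$, or let $G=G_n$ and $t=\log n$. As $t\to\infty$ it holds, uniformly in $\theta$, that $\E R(G)(1-R(G))\to0$ and
\[
 \PP\big\{X(G)\le e^{a\sqrt t}\big\}\to\min\Big\{1,\ \frac12+\frac{3a^2}{\pi^2}\Big\},\qquad\text{for }a>0 .
\]
\end{theorem}

\subsection{Influence of the least reliable subnetworks}

A network with a bridge, i.e., an edge lying on every source-to-sink path, has $R^*=0$. Such networks occur with probability of order $1/t$, which is too much to be absorbed by \eqref{eq:max}. We now show that even discarding a fixed proportion of the least reliable subnetworks has almost no effect on the rest of the distribution.

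Fix $u\in(\frac34,1)$. Let $t$ be large, $t^{0.4}\le m\le t^{0.5}$ and $\kappa:=\log^2t$. For $b\in[\frac34,1]$ and $v\in[0,1]$ we define
\[
 \chi_b(v):=\frac1{1+e^{-\kappa(v-b)}},\qquad \Phi_b(v):=\int_0^v(1-\chi_b(y))\,dy .
\]
Then $\Phi_b$ is increasing and concave, and
\[
 v-\chi_b(v)\le\Phi_b(v)\le\min\{v,\,b+1/\kappa\},\qquad \chi_b'\le\kappa\chi_b,\qquad\partial_b\Phi_b(v)=\chi_b(v)-\chi_b(0).
\]
With a constant $K$ to be chosen, put $b_m:=u-1/\kappa$ and $b_{\tau+\theta}:=b_\tau-K\theta\kappa\tau^{-3/2}$, so that $b_\tau=u-o(1)$ for all $\tau\ge m$. Let $\nu_\tau$ be the law under which $-\log h$ has distribution function $\Phi_{b_\tau}(F_\tau)$; the missing mass is placed at $h=0$. We claim that
\begin{equation}\label{eq:thin}
 \Gamma_{T\nu_\tau}\ge\Gamma_{\nu_{\tau+\theta}}-\theta t^{-3},\qquad m\le\tau\le2t .
\end{equation}

Fix $\tau$ and $x$, and write $F=F_\tau$, $\chi=\chi_{b_\tau}$ and $v=F(x/2)$. For independent copies $X,X'$ of $X_\tau$ let
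\[
 J^+(y):=\PP\{\max(X,X')\le y<X+X'\},\qquad J^-(y):=\PP\{-\log(e^{-X}\sqcup e^{-X'})\le y<\min(X,X')\}.
\]
Then $F_{\tau+\theta}=F-\frac\theta2(J^+-J^-)$, and $Q_\tau(x)=\frac12\E(J^+-J^-)(x+\xi)$. Let $\tilde\nu$ be defined like $\nu_{\tau+\theta}$, but with the old parameter $b_\tau$. By concavity,
\[
 \Gamma_{\tilde\nu}(x)\le\Gamma_{\nu_\tau}(x)-\frac\theta2\,\E\big[\big((1-\chi(F))(J^+-J^-)\big)(x+\xi)\big].
\]
On $(0,1]$ the density of $\nu_\tau$ with respect to $\mu_\tau$ is at most $1$, and it is at most $1-\chi(v)$ where $-\log h>x/2$. The non-negative function $\Delta_x(h,h')$ vanishes if $hh'=0$, and also if both $-\log h$ and $-\log h'$ are at most $x/2$. Hence $Q(\nu_\tau,\nu_\tau)(x)\le(1-\chi(v))Q_\tau(x)$. Combining the two bounds gives
\begin{equation}\label{eq:deficit}
 \Gamma_{\tilde\nu}(x)-\Gamma_{T\nu_\tau}(x)\le\frac\theta2\,\E\big[\big(\chi(F(x+\xi))-\chi(v)\big)J^+(x+\xi)\big].
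\end{equation}

For $x<2$, \eqref{eq:up} shows that $F(x+\xi)\le\frac58$ unless $\xi>t$. So \eqref{eq:deficit} is at most $\theta(e^{-\kappa/8}+e^{-t})\le\theta t^{-3}$. Since $\Gamma_{\nu_{\tau+\theta}}\le\Gamma_{\tilde\nu}$, this proves \eqref{eq:thin} at such points.

Let $x\ge2$. With $h=e^{-X}$ and $h'=e^{-X'}$, we obtain from \eqref{eq:local} that
\[
 \E J^-(x+\xi)=\E\big[\psi_x(h\sqcup h')-\psi_x(\max(h,h'))\big]\le\big(\E[e^{(x-X)/2};X>x]\big)^2\le C/\tau .
\]
By \eqref{eq:BC} also $\E J^+(x+\xi)\le C/\tau$, uniformly in $x\ge2$. Splitting the range of $\xi$ into unit intervals then gives $\E[(2+\xi)J^+(x+\xi)]\le C/\tau$. Again by \eqref{eq:local}, $F(x+\xi)-v\le C\tau^{-1/2}\log(2+\xi)$. As $\chi'\le\kappa\chi$ and $\kappa\tau^{-1/2}\to0$, it follows that
\[
 \chi(F(x+\xi))-\chi(v)\le\chi(v)\big((2+\xi)^{C\kappa/\sqrt\tau}-1\big)\le C\kappa\tau^{-1/2}(2+\xi)\chi(v).
\]
So \eqref{eq:deficit} is at most $C\theta\kappa\tau^{-3/2}\chi(v)$. On the other hand, $J^+(x)\le F(x)^2-v^2$ implies $F_{\tau+\theta}(x)\ge v$. The formula for $\partial_b\Phi_b$ therefore gives
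\[
 \Gamma_{\tilde\nu}(x)-\Gamma_{\nu_{\tau+\theta}}(x)\ge K\theta\kappa\tau^{-3/2}\big(\chi(v)-e^{-\kappa/2}\big).
\]
Choosing $K\ge C$ completes the proof of \eqref{eq:thin}.

We have $\Gamma_{\nu_m}\le\min\{\Gamma_m,u\}$ and $\Gamma_{\nu_\tau}(x)\ge\Gamma_\tau(x)-\E\chi_{b_\tau}(F_\tau(x+\xi))$. Let $a>0$ be such that $\frac12+3a^2/\pi^2<u$. For $\tau\sim t$ and $x\le e^{a\sqrt t}$, Theorem~\ref{thm:limit} shows that the last expectation is $o(1/t)$. Iterating \eqref{eq:thin} with the help of \eqref{eq:max}, we arrive at the following lemma.

\begin{lemma}\label{lem:top}
Fix $u\in(\frac34,1)$ and $a>0$ with $\frac12+3a^2/\pi^2<u$. Let $t$ be large, $t^{0.4}\le m\le t^{0.5}$ and $t-m\le r\le t$. If $\Gamma_\mu\ge\min\{\Gamma_m,u\}-\delta$ on $[0,\infty)$, then
\[
 \Gamma_{T_r\mu}(x)\ge\Gamma_{m+r}(x)-\delta-1/t,\qquad\text{for }0\le x\le e^{a\sqrt t}.
\]
\end{lemma}

\subsection{Satisfiability threshold}

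Fix $0<a<\pi/\sqrt6$, and choose $u$ as in Lemma~\ref{lem:top}. For large $t$ put
\[
 s:=t^{0.45},\qquad m:=s\log^3s,
\]
and let $\mu_s^*$ be the law of $R^*(H_s)$. We will show that this law is, up to a small error, no worse than the law of the true reliability at the later time $m$.

We apply the first bound of Lemma~\ref{lem:weights} when $R_s\ge s^{-1/3}$, and the trivial bound $R^*\ge0$ otherwise. By \eqref{eq:v} and \eqref{eq:up},
\[
 \E[R_s-R^*(H_s)]\le Cs^{2/3}\E\sigma_s+s^{-1/3}\PP\{1\le X_s\le s\}+e^{-s}\le Cs^{-4/3}\log^2s .
\]
Let $\delta$ be $e$ times the right-hand side. We claim that
\begin{equation}\label{eq:dom}
 \Gamma_{\mu_s^*}(x)\ge\min\{\Gamma_m(x),u\}-\delta,\qquad x\ge0,
\end{equation}
and distinguish three ranges, with $K$ a large constant.
\begin{itemize}
\item For $x\le1$ the function $\psi_x$ is $e$-Lipschitz, so $\Gamma_{\mu_s^*}(x)\ge\Gamma_s(x)-\delta\ge\Gamma_m(x)-\delta$.
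\item For $1\le x\le s^K$, \eqref{eq:v} and \eqref{eq:psi1} give $\Gamma_{\mu_s^*}(x)\ge\Gamma_s(1)-\delta\ge\frac12+\frac1{2s+4}-\delta$. By \eqref{eq:up}, $\Gamma_m(x)\le\frac12+CK^2/(s\log s)$, which suffices.
\item For $x\ge s^K$ we use the second bound of Lemma~\ref{lem:weights}. By \eqref{eq:A}, with $c=4$ and with $(1+u)/2$ in place of $u$,
\[
 \Gamma_{\mu_s^*}(x)\ge\PP\{A_s\le x^{1/3}\}\ge\min\Big\{\frac{1+u}2,\ \frac12+\frac{\log^2x}{144s}\Big\}-\frac4s .
\]
By \eqref{eq:up} this exceeds $\min\{\Gamma_m(x),u\}$.
\end{itemize}

We now apply Lemma~\ref{lem:top} with $r=t-s$. By \eqref{eq:BC} we have $\Gamma_t-\Gamma_{t-s+m}\le m/t=t^{-0.55+o(1)}$, and $\delta=t^{-0.6+o(1)}$. Hence
\begin{equation}\label{eq:key}
 \Gamma_{T_{t-s}\mu_s^*}(x)\ge\Gamma_t(x)-t^{-0.54},\qquad0\le x\le e^{a\sqrt t}.
\end{equation}
By Lemma~\ref{lem:second}, the law of $R^*(H_t)$ stochastically dominates $T_{t-s}\mu_s^*$. For $G=H_t$ we have thus shown that
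\begin{equation}\label{eq:final}
 \E\big[\psi_x(R(G))-\psi_x(R^*(G))\big]\le Ct^{-0.54},\qquad0\le x\le e^{a\sqrt t}.
\end{equation}

The same estimate holds for $G=G_n$, with $t=\log n+d$ and $d=\log\log n$. To see this, take $\theta=0$, let $M:=\lfloor(n-n^{3/4})e^{-s}\rfloor$, and let $G_M$ grow in continuous time. After time $s$ the expected size is at most $n-n^{3/4}$, and after time $s':=s+3n^{-1/4}$ it is at least $n+n^{3/4}$. Both variances are $n^{1+o(1)}$. So $G_n$ appears between these two times, except with probability $n^{-1/2+o(1)}$.

To each edge of $G_M$ we attach the value $R^*$ of the network grown from it up to time $s$, and we replace this value by $0$ if that network changes between $s$ and $s'$. These values are independent, and their law $\mu'$ satisfies $\Gamma_{\mu'}\ge\Gamma_{\mu_s^*}-3n^{-1/4}e^s$. Outside the exceptional event, $R^*(G_n)$ is at least the reliability of $G_M$ with these edge probabilities. Since $\log M+d\le t-s$, Lemma~\ref{lem:size}, \eqref{eq:max} and \eqref{eq:key} give $\E\psi_x(R^*(G_n))\ge\Gamma_t(x)-Ct^{-0.54}$. Finally, Lemma~\ref{lem:size} and \eqref{eq:BC} give $\E\psi_x(R(G_n))\le\Gamma_t(x)+Cd/t$. This proves \eqref{eq:final} for $G_n$.

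The r.v.\ inside the expectation in \eqref{eq:final} is non-negative, and it exceeds $\frac12$ if $X\le x$ and $X^*\ge x+1$. We apply this to the $O(\sqrt t)$ points $x=(1+\eps)^j\le e^{a\sqrt t}$, $j\ge0$. With probability $1-O(t^{-0.04})$ we find that
\[
 1\le X\le\tfrac12e^{a\sqrt t}\quad\Longrightarrow\quad X^*\le(1+\eps)X+1 .
\]
By Theorem~\ref{thm:limit}, the upper restriction on $X$ fails with a limiting probability that tends to $0$ as $a\uparrow\pi/\sqrt6$. So it can be dropped.

The same theorem shows that $\min\{R,1-R\}\to0$ in probability. If $R$ is close to $1$, then so is $S_k$ for every $k$, by \eqref{eq:first}. Suppose that $R$ is close to $0$, so that $X$ is large. For $k\log2\ge(1+6\eps)X$ we then have $X^*\le(1-2\eps)k\log2$, and Lemma~\ref{lem:second} gives $S_k\ge\sqrt{1-2\eps}-o(1)$. For $k\log2\le(1-\eps)X$, \eqref{eq:first} gives $S_k\le R^\eps=o(1)$. As $\eps$ was arbitrary, we have proved our main result.

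\begin{theorem}\label{thm:main}
Let $p=\frac12$, and let $G$ be the balanced network of depth $N$ or the Bernoulli network of size $n$. For every $\eps>0$, with probability tending to $1$ as $N\to\infty$ or $n\to\infty$, the network $G$ satisfies for all $k\ge1$:
\[
 S_k(G)\le\eps\quad\text{if }k\le(1-\eps)\log_2\frac1{R(G)},\qquad\quad S_k(G)\ge1-\eps\quad\text{if }k\ge(1+\eps)\log_2\frac1{R(G)} .
\]
\end{theorem}

Negating an expression exchanges the two compositions and negates the literals, which for $p=\frac12$ preserves its law. A tautology is therefore exactly as likely as a contradiction. Combining Theorems~\ref{thm:limit} and~\ref{thm:main}, we obtain the answer to the question of Lindenstrauss and Talagrand.

\begin{corollary}
Consider a random balanced Boolean expression of depth $N$ in $k$ variables, and let $\log k/\sqrt N\to a\in[0,\infty]$. Then
\[
 \PP\{\text{it is satisfiable}\}\to\min\Big\{1,\ \frac12+\frac{3a^2}{\pi^2}\Big\},\qquad \PP\{\text{it is not constant}\}\to\min\Big\{1,\ \frac{6a^2}{\pi^2}\Big\}.
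\]
The same holds for the Bernoulli model of size $n$ with $p=\frac12$, if $\log k/\sqrt{\log n}\to a$.
\end{corollary}

\section{Asymmetric Bernoulli edge-duplication growth model}

We now let $0<p<\frac12$ and $\beta:=q-p=1-2p$, and work with the continuous-time network $H_t=H_t^0$. The differential equations below all come from decomposing $H_t$ at its first doubling. We write w.h.p.\ for ``with probability tending to $1$''.

\subsection{Length of a shortest path from source to sink}

Let $D_t$ be the length of a shortest source-to-sink path in $H_t$, and let $m_j(t):=\E D_t^j$. Following a shortest path of $H_t$ shows that $m_1(t+s)\le m_1(t)m_1(s)$. Hence
\[
 \alpha=\alpha(p):=\lim_{t\to\infty}\frac{\log m_1(t)}t=\inf_{t>0}\frac{\log m_1(t)}t\le1 .
\]
With $D'_t$ an independent copy of $D_t$, we have
\[
 m_1'=\beta m_1+p\,\E\min(D_t,D_t')\ge\beta m_1,\qquad m_2'=\beta m_2+2qm_1^2+p\,\E\min(D_t,D_t')^2\le\beta m_2+2m_1^2 .
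\]
Thus $(m_2/m_1^2)'\le2-\beta m_2/m_1^2$, so that $m_2\le2m_1^2/\beta$. The Paley--Zygmund inequality gives $\PP\{D_t\ge e^{\alpha t}/2\}\ge\beta/8$.

The mean reliability $r_t(x)$ of $H_t$, when edges are open with probability $x<1$, solves $r'=-\beta r(1-r)$ and tends to $0$. This gives the following \emph{cut property}: if the edges of $H_T$ are marked independently with a probability bounded away from $0$, then w.h.p.\ as $T\to\infty$ every source-to-sink path contains a marked edge. Marking the edges whose descendant network has a long shortest path, we see that $D_t\ge e^{(\alpha-\eps)t}$ w.h.p., for every $\eps>0$. The matching upper bound is Markov's inequality. The distance is non-decreasing during the growth, so \eqref{eq:size} transfers both bounds to $G_n$.

For a lower bound on $\alpha$, put $\Lambda:=|\log D_t-\log D_t'|$. Then
\[
 \frac{d}{dt}\E\log D_t=\frac\beta2\,\E\Lambda+q\,\E\log(1+e^{-\Lambda}).
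\]
Let $\Sigma$ be the probability that $\log D_t$ and $\log D'_t$ have the same integer part, and let $j:=\lceil\beta^{-1/2}\rceil$. By the Cauchy--Schwarz inequality $\PP\{\Lambda\le j\}\le(2j+1)\Sigma$. So either $\PP\{\Lambda<1\}\ge\Sigma\ge1/(6j)$, or $\E\Lambda\ge j/2$. In both cases the derivative is at least $c\sqrt\beta$, with an absolute constant $c>0$. We obtain the following lemma; for the balanced model, results of this kind are proved in \cite{CDDS,DHLZ}.

\begin{lemma}\label{lem:dist}
The length of a shortest source-to-sink path in $G_n$ is $n^{\alpha(p)+o(1)}$ in probability, and $c\sqrt{1-2p}\le\alpha(p)\le1$.
\end{lemma}

\subsection{Satisfiability threshold}

There are two obstructions to satisfiability. The first is the first moment bound. Let $g_t(x)$ be the expectation of $\sum_\pi x^{|\pi|}$, the sum running over the source-to-sink paths of $H_t$. It solves $g'=-\beta g+qg^2$, the continuous-time form of the equation found in \cite{KP} for the expected number of paths. For $x_0:=\beta/q$ we therefore have $g_t(x_0)=x_0$ for all $t$. Choose $T$ with $r_T(\frac12)\le x_0/2$. Then
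\[
 \E[R(H_{t+T})\mid H_t]\le\sum_\pi(x_0/2)^{|\pi|}\le2^{-D_t}\sum_\pi x_0^{|\pi|}.
\]
Since $p<\frac12$, the sequence $R(G_n)$ is a supermartingale. Taking $t=\log n-\log\log n$, we conclude that w.h.p.\ $R(G_n)\le2^{-n^{\alpha-\eps/2}}$. By \eqref{eq:first}, $S_k(G_n)\to0$ uniformly in $k\le n^{\alpha-\eps}$.

The second obstruction comes from bridges. Their number $B_t$ in $H_t$ is a birth and death process with rates $q$ and $p$. So $\E B_t^2\le Ce^{2\beta t}$, and $e^{-\beta t}B_t$ converges almost surely to a limit that is positive with probability $1-p/q$; see \cite[Chapter~III]{AN}. Mark the edges of $H_T$ whose descendant network has a positive limit. When $G_n$ appears, w.h.p.\ each of these finitely many networks has at least $n^{\beta-\eps/4}$ bridges. If $k\le n^{2\beta-\eps}$, then by the birthday problem each of them w.h.p.\ has two bridges with contradictory literals. Letting $T\to\infty$ and using the cut property, we get $S_k(G_n)\to0$ for these $k$ as well.

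We now show that there is no further obstruction on this scale. A \emph{design} for a network consists of a set of edges together with failure probabilities $\eta_e\in(0,1]$ for them. Its cost is $\sum_e1/\eta_e$. It fails if no source-to-sink path remains when these edges fail independently and all other edges are removed.

Suppose that the cost is at most $k$, and list the edges by increasing $\eta_e$. The $i$-th edge then has $\eta_e\ge i/k$. We go through the list and make each literal true, unless its variable has already been set. Given the past, the $i$-th literal ends up false with probability at most $i/k$. Hence $1-S_k$ is at most the failure probability of the design.

Let $c_t(\phi)$ be the expected least cost of a design for $H_t$ that fails with probability at most $\phi$, so that $c_0(\phi)=1/\phi$. In $H_T$ choose two source-to-sink paths that have only bridges in common, and whose total length $L$ is minimal. This length adds in series, and in parallel it is at most the sum of the two shortest lengths. So $\ell(t):=\E L$, taken in $H_t$, satisfies $\ell'\le\beta\ell+2pm_1$ and $\ell(0)=2$. Together with $m_1'\ge\beta m_1$ this gives $\E L\le2(1+T)m_1(T)$. Also $\E L^2\le4\E|H_T|^2\le8e^{2T}$.

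In $H_{T+t}$ we use designs with failure probability $\phi/(2B)$ on the $B=B_T$ bridges of $H_T$, and with failure probability $\sqrt\phi/(2L)$ on the other edges of the two paths. The result fails with probability at most $\phi/2+(\sqrt\phi/2)^2\le\phi$. Thus
\[
 c_{t+T}(\phi)\le\E\Big[B\,c_t\Big(\frac\phi{2B}\Big)+L\,c_t\Big(\frac{\sqrt\phi}{2L}\Big)\Big],
\]
where the first term is omitted if $B=0$. Fix an integer $I\ge1$ and put $\gamma_i:=2^{-i}$. By induction on $j$,
\[
 c_{jT}(\phi)\le\sum_{i=0}^Ia_{j,i}\,\phi^{-\gamma_i},\qquad0<\phi\le1 .
\]
Indeed, the bridges reproduce each power $\phi^{-\gamma_i}$, the other edges turn it into $\phi^{-\gamma_{i+1}}$, and $\phi^{-\gamma_{I+1}}\le\phi^{-\gamma_I}$. The coefficient vectors therefore evolve by a fixed triangular matrix. Its diagonal entries are at most $4\E B^2$ for $i<I$, and at most
\[
 8\E L^{1+\gamma_I}\le8(\E L)^{1-\gamma_I}(\E L^2)^{\gamma_I}
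\]
for $i=I$. Put $\gamma:=\max\{\alpha,2\beta\}$. If first $I$ and then $T$ is chosen large, all diagonal entries are less than $e^{(\gamma+\eps/2)T}$. Hence $c_t(\phi)\le Ce^{(\gamma+\eps/2)t}/\phi$ for all multiples $t$ of $T$.

Let $t$ be the largest multiple of $T$ below $\log n-\log\log n$. W.h.p., $G_n$ arises from $H_t$ by substituting networks of size at most $\log^4n$ for the edges; this follows from \eqref{eq:size} and the geometric law of the sizes. We replace each edge of a design for $H_t$ by a path in the substituted network and divide the failure probabilities by $\log^4n$. This multiplies the cost by at most $\log^8n$ and does not increase the failure probability. Taking $\phi=1/\log n$, we get $S_k(G_n)\to1$ uniformly in $k\ge n^{\gamma+\eps}$. Together with Lemma~\ref{lem:dist}, this proves the following theorem.

\begin{theorem}\label{thm:asym}
Let $0<p<\frac12$ and $\gamma(p):=\max\{\alpha(p),\,2-4p\}$. For every $\eps>0$, with probability tending to $1$ the Bernoulli network of size $n$ satisfies for all $k\ge1$:
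\[
 S_k(G_n)\le\eps\quad\text{if }k\le n^{\gamma(p)-\eps},\qquad\quad S_k(G_n)\ge1-\eps\quad\text{if }k\ge n^{\gamma(p)+\eps}.
\]
For $p<\frac14$ it holds that $\gamma(p)=2-4p>\alpha(p)$, whereas $\gamma(p)=\alpha(p)>2-4p$ for all $p$ sufficiently close to $\frac12$.
\end{theorem}

We remark that the case $p>\frac12$ follows by negation. There the expression is w.h.p.\ satisfiable for every $k$, and it ceases to be a tautology at $k=n^{\gamma(1-p)+o(1)}$.

\end{document}
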